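\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\CO}{\mathcal O}
\newcommand{\tv}{{\tilde v}}
\newcommand{\pa}{\partial}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of the Strauss conjecture on Kerr]{A short proof of the Strauss conjecture on slowly rotating Kerr backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lindblad, Metcalfe, Sogge, Tohaneanu and Wang that semilinear wave equations with power $p>1+\sqrt2$ have global small solutions on Kerr space-times with small angular momentum. Weighted Strichartz estimates, and the duality and interpolation arguments behind them, are replaced by one energy identity on outgoing hypersurfaces. Its error terms are controlled by the localized energy estimate of Tataru and Tohaneanu, and the nonlinearity is then estimated one sphere at a time.
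\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{nlw}
\Box_K u=F_p(u),\qquad u|_{\tv=0}=f,\qquad \tilde Tu|_{\tv=0}=g
\end{equation}
on a Kerr black hole. The time function $\tv$ and the smooth timelike vector field $\tilde T$ are regular across the event horizon, and they reduce to $t$ and $\pa_t$ far from it. The nonlinearity is a $C^2$ function, such as $\pm|u|^p$ or $\pm|u|^{p-1}u$, for which
\begin{equation}\label{Fp}
|F_p^{(j)}(u)|\lesssim |u|^{p-j},\qquad j=0,1,2,\quad |u|\ll1 .
\end{equation}

On $(1+3)$-dimensional Minkowski space, John \cite{John} found that the power $1+\sqrt2$ separates small data global existence from blow-up. Strauss \cite{Strauss} predicted the threshold in every dimension, and the existence half of his conjecture was completed in \cite{GLS}. John's existence theorem was carried over to black holes by Lindblad, Metcalfe, Sogge, Tohaneanu and Wang.

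\begin{thm}[\cite{LMSTW}]\label{meta}
Let $p>1+\sqrt2$, and let the angular momentum of the black hole be small enough. Then \eqref{nlw} can be solved globally for compactly supported data that are sufficiently small in $H^3\times H^2$.
\end{thm}

Our purpose is to give a simpler proof. The quantitative statement, which includes all the bounds of \cite[Theorem 4.1]{LMSTW}, is Theorem \ref{main} below. We do not discuss the extensions to data without compact support in \cite[Section 5]{LMSTW} and \cite{MW}.

The proof in \cite{LMSTW} joins the localized energy estimate of Tataru and Tohaneanu \cite{TT} to a variable coefficient version of the weighted Strichartz estimates of \cite{FW}, \cite{HMSSZ}. That version is derived from a second localized energy estimate, its dual in $\dot H^{-1}$, two interpolations, and a trace theorem for $\dot H^s$. Weighted Sobolev inequalities are then needed for the nonlinearity. The later proof of Metcalfe and Wang \cite{MW}, which covers many more space-times, follows the same plan, with the frequency localized estimates of \cite{MT} in place of duality.

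Multiplier proofs are known in Minkowski space; see \cite{LZ} ($n\ge4$) and \cite{Lai} ($n=3$). The work closest to ours is that of Adamson, Metcalfe and Wang \cite{AMW1}, \cite{AMW2} on the flat equation with damping. Following \cite{MR}, they combine the $r^p$-weighted multiplier of Dafermos and Rodnianski \cite{DR} with the ghost weight of Alinhac \cite{Al}. They reach the critical power by means of space-time Hardy and Klainerman--Sobolev inequalities on dyadic regions, which involve the scaling vector field.

We too use the multiplier of \cite{DR} with a weight that depends on a retarded time $\tau$. (For the $r^p$ method on general asymptotically flat backgrounds, see \cite{Mo}.) What is new is that the weight is centered at the slice on which the solution is to be estimated. The energy identity then becomes a convolution inequality in $\tau$, and Young's inequality gives, for large $r$,
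\[
\|ru\|_{L^p_\tau L^\infty_rL^2_\omega}\lesssim\|r^\sigma\Box_Ku\|_{L^1_\tau L^2_x}+\text{localized energy},\qquad \sqrt2-\tfrac12<\sigma<1 .
\]
As in \cite{HMSSZ}, \cite{LMSTW} and \cite{Lai}, we commute with two rotations and apply Sobolev's inequality on $\Sp^2$. The norm of $F_p(u)$ on the right is then bounded by the $p$th power of the left side as soon as $r^{\sigma-p}$ is square integrable at infinity in $\R^3$, that is, $\sigma<p-\frac32$. Such a $\sigma$ exists exactly when $p>1+\sqrt2$.

Beyond textbook facts, the only result that we quote is the linear estimate of \cite{TT}, on which both earlier proofs also rest. We need no fractional Sobolev spaces, duality, interpolation of operators or dyadic decompositions, and all $p>1+\sqrt2$ are treated together.

\subsection{Notation}
We write $x=r\omega$ with $\omega\in\Sp^2$, and set
\[
\pa=(\pa_\tv,\nabla_x),\qquad \Omega=x\wedge\nabla_x,\qquad Z=\{\pa,\Omega\},\qquad \ang=r^{-1}\nabla_\omega .
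\]
The symbol $Z^\gamma$ denotes a product of $|\gamma|$ of the fields $Z$, in any order, and $|Z^{\le k}u|=\sum_{|\gamma|\le k}|Z^\gamma u|$. We define $|\pa^{\le k}u|$ in the same way. The spaces $L^2_x$, $L^q_r$ and $L^q_\omega$ are formed with the measures $dx=r^2\,dr\,d\omega$, $r^2\,dr$ and $d\omega$. Suprema are essential suprema.

\section{The Kerr background and the localized energy estimate}

Let $M$ be the mass and $aM$ the angular momentum, with $|a|\ll M$. Put $\Delta=r^2-2Mr+a^2$ and $\rho^2=r^2+a^2\cos^2\theta$. In Boyer--Lindquist coordinates $(t,r,\theta,\phi)$, the wave operator of the Kerr metric $g_K$ is given by
\begin{equation}\label{box}
\rho^2\Box_K=\pa_r\Delta\pa_r+\Delta_\omega-\Bigl(\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta\Bigr)\pa_t^2-\frac{4aMr}{\Delta}\pa_t\pa_\phi-\frac{a^2}{\Delta}\pa_\phi^2,
\end{equation}
where $\Delta_\omega$ is the Laplacian on $\Sp^2$.

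We use the coordinates $(\tv,r,\omega)$ of \cite[Section 4]{TT}, which extend across the event horizon. Fixing $r_e$ between the two roots of $\Delta$, we work in
\[
\M=\{\tv\ge0,\ r\ge r_e\}
\]
with the measure $d\tv\,dx$. On $\M$ the metric is smooth and independent of $\tv$, and the level sets of $\tv$ are space-like. The boundary $r=r_e$ is a space-like exit surface, so it carries no boundary condition. For $r\ge3M$ the coordinates are those of Boyer and Lindquist; in particular, $\tv=t$ there.\footnote{One may instead keep the Eddington--Finkelstein angle $\phi_+$ for all $r$, as in \cite{LMSTW}. This turns each sphere through an angle whose $j$th derivative in $r$ is $\CO(r^{-1-j})$, $j\ge1$. The fields $\pa$ and $\Omega$ become combinations of $\pa$ and of $\Omega$, respectively, with coefficients that are bounded along with their $Z$-derivatives. The norms in Theorem \ref{main} are thus replaced by equivalent ones.}

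For $\delta>0$, let
\[
\|u\|_{LE_{k,\delta}}=\|\pa\pa^{\le k}u\|_{L^\infty_\tv L^2_x}+\|r^{-\frac32-\delta}\pa^{\le k}u\|_{L^2(\M)}+\|r^{-\frac12-\delta}\pa\pa^{\le k}u\|_{L^2(\M\cap\{r\ge4M\})}.
\]
The last term omits the trapped rays, which lie near $r=3M$.

\begin{lem}[Tataru--Tohaneanu]\label{TT}
Let $|a|\ll M$, $k\in\{0,2\}$, $\delta>0$ and $\sigma>\frac12$. If $\Box_Ku=G_1+G_2$ in $\M$ with data $(f,g)$, and $G_2$ is supported in $\{r\ge4M\}$, then
\[
\|u\|_{LE_{k,\delta}}\lesssim\|f\|_{H^{k+1}}+\|g\|_{H^k}+\|\pa^{\le k}G_1\|_{L^1_\tv L^2_x}+\|r^\sigma\pa^{\le k}G_2\|_{L^2(\M)}.
\]
\end{lem}

For $G_1=0$ this is \cite[Theorems 4.1 and 4.5]{TT}, with the dyadic norms weakened to power weights. The term $G_1$ is added by Duhamel's principle. When $k=2$, differentiating Duhamel's formula also produces terms of size $|\pa^{\le1}G_1|$, whose $L^1_\tv L^2_x\cap L^\infty_\tv L^2_x$ norm is $\lesssim\|\pa^{\le2}G_1\|_{L^1_\tv L^2_x}$. For $k=0$ the lemma holds uniformly on the slabs $0\le\tv\le T$, as one sees by switching off the forcing at time $T$.

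We also need a bound for commutators. Let $S^j$ be the class of functions of $x$ on $\{r\ge5M\}$ whose derivatives of order $i$ are $\CO(r^{j-i})$ for all $i\ge0$. By \eqref{box}, $\Box_K$ differs from the flat wave operator by an element of $S^{-1}\pa^2+S^{-2}\pa$. It differs from the Schwarzschild operator, which commutes with $\Omega$, by an element of $S^{-2}\pa^2+S^{-3}\pa$. Hence $[\Box_K,Z]\in S^{-2}\pa^2+S^{-3}\pa$. This class is preserved by commutation with $Z$, and so
\begin{equation}\label{comm}
|[\Box_K,Z^\gamma]u|\lesssim r^{-2}|\pa Z^{\le k}u|,\qquad |\gamma|\le k\le2,\quad r\ge5M.
\end{equation}

\section{A weighted estimate on outgoing slices}

\subsection{The slices}
Let $D=\Delta/r^2=1+\CO(r^{-1})$. Choose a smooth function $h(r)$ that vanishes for $r\le5M$ and satisfies $0\le h'\le D^{-1}$ for $r\ge5M$, with $h'=D^{-1}$ for $r\ge6M$. Define
\[
\tau=\tv-h(r),
\]
and let $\Sigma_\tau$, $\tau\in\R$, be the level sets of this function in $\M$, parametrized by $x$. In a mixed norm whose outer variable is $\tau$, the inner norms are taken over $\Sigma_\tau$. Thus $L^2_\tau L^2_x=L^2(\M)$.

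In the rest of this section we use the coordinates $(\tau,r,\omega)$ on $\{r\ge6M\}$. The derivatives $\pa_t$ and $\pa_r$ in \eqref{box} become $\pa_\tau$ and $\pa_r-D^{-1}\pa_\tau$. For $\psi=rw$ we therefore have
\begin{equation}\label{P}
\begin{split}
P\psi&:=-2\psi_{\tau r}+(D\psi_r)_r+r^{-2}\Delta_\omega\psi-m\psi_{\tau\tau}-2b\psi_{\tau\phi}-c\psi_{\phi\phi}\\
&\phantom{:}=\frac{\rho^2}{r}\Box_Kw+D'w,
\end{split}
\end{equation}
where
\[
m=\frac{a^2}{r^2}\Bigl(\frac{2r^2+a^2}{\Delta}-\sin^2\theta\Bigr)\in S^{-2},\qquad b=\frac{2aM}{r\Delta}\in S^{-3},\qquad c=\frac{a^2}{r^2\Delta}\in S^{-4}.
\]
Let $H=(\rho^2/r^2)g_K^{-1}$, and take divergences with respect to $d\tau\,dr\,d\omega$. Then $P\psi=\Div H(d\psi,\cdot)$, and
\[
Q:=H(d\psi,d\psi)=-2\psi_\tau Y\psi-m\psi_\tau^2+Q_0,
\]
with
\[
Y=\pa_r+b\,\pa_\phi,\qquad Q_0=D\psi_r^2+|\ang\psi|^2-c\psi_\phi^2 .
\]
Since $a^2\le\Delta\le2r^2+a^2$, both $m$ and $Q_0$ are nonnegative. In particular $H(d\tau,d\tau)=-m\le0$, and
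\[
L=-H(d\tau,\cdot)=Y+m\,\pa_\tau
\]
is causal. It is future directed because $Lt=D^{-1}+m>0$.

The same computation shows that $dt-D^{-1}dr$ is causal for $5M\le r\le6M$, where $d\tau$ is a convex combination of this covector and $dt$. Consequently, $\tau$ is nondecreasing along all future directed causal curves in $\M$.

\subsection{The weighted estimate}
Set $\kappa=\sqrt2-1$, so that $1/\kappa=1+\sqrt2$.

\begin{thm}\label{ext}
There is $R_0\ge\max(6M,1)$, depending only on $M$ and $a$, with the following property. Let $w\in C^\infty(\M)$ vanish for $r\le R_0$ and near $\tv=0$, and have bounded support in each slab $0\le\tv\le T$. Suppose that $G,U\ge0$ satisfy
\begin{equation}\label{hyp}
|\Box_Kw|\le G+r^{-2}U,\qquad |\pa w|+r^{-1}|w|\le U.
\end{equation}
Then, for $\kappa+\frac12<\sigma<1$ and $1+\sqrt2<q\le\infty$,
\begin{equation}\label{extest}
\|rw\|_{L^q_\tau L^\infty_rL^2_\omega}\lesssim\|r^\sigma G\|_{L^1_\tau L^2_x}+\|r^{\sigma-\frac32}U\|_{L^2(\M)}.
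\end{equation}
\end{thm}

\begin{proof}
Let $\psi=rw$ and $|d\psi|^2=\psi_\tau^2+\psi_r^2+|\ang\psi|^2$. By \eqref{P} and \eqref{hyp},
\begin{equation}\label{hyp2}
|d\psi|\lesssim rU,\qquad |P\psi|\lesssim rG+r^{-1}U.
\end{equation}

\emph{The current.} We use the energy current of $L$,
\[
J=2(L\psi)H(d\psi,\cdot)-QL.
\]
As $(L\psi)^2+mQ=(Y\psi)^2+mQ_0$, its $\tau$ and $r$ components are given by
\begin{align}
-J^\tau&=(L\psi)^2+(Y\psi)^2+mQ_0=2\psi_r^2+\CO(r^{-2})|d\psi|^2,\label{Jt}\\
J^r&=2(L\psi)(D\psi_r-\psi_\tau)-Q=D\psi_r^2-|\ang\psi|^2+\CO(r^{-2})|d\psi|^2.\label{Jr}
\end{align}
The coefficients of $H$ and $L$ do not depend on $\tau$ or $\phi$, and $\Div L=0$. Hence
\begin{equation}\label{divJ}
\begin{split}
\Div J&=2L\psi\,P\psi-(\pa_rH)(d\psi,d\psi)+2\psi_\tau H(dm,d\psi)+2\psi_\phi H(db,d\psi)\\
&=2L\psi\,P\psi-D'\psi_r^2+\frac2r|\ang\psi|^2+\CO(r^{-3})|d\psi|^2.
\end{split}
\end{equation}
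For the error terms we used the decay of $m$, $b$, $c$ and the bound $|\psi_\phi|\le r|d\psi|$.

\emph{The weight.} Fix $\tau_0\in\R$; no constant below depends on it. For $\tau\le\tau_0$, put
\[
W=r^{2\sigma}\lambda^{-2\kappa},\qquad \lambda=2r+\tau_0-\tau\ge2r.
\]
Then $W_\tau/W=2\kappa/\lambda$ and $W_r/W=2\sigma/r-4\kappa/\lambda$, so \eqref{Jt}--\eqref{divJ} give
\begin{multline*}
W^{-1}\Div(WJ)=2L\psi\,P\psi+\Bigl(\frac{2\sigma}r-\frac{8\kappa}\lambda+\CO(r^{-2})\Bigr)\psi_r^2\\
+\Bigl(\frac{2-2\sigma}r+\frac{4\kappa}\lambda\Bigr)|\ang\psi|^2+\CO(r^{-3})|d\psi|^2.
\end{multline*}
The angular term is nonnegative. Since $\lambda\ge2r$ and $2\sigma-4\kappa>1-2\kappa>\frac16$, we can choose $R_0$ so that the coefficient of $\psi_r^2$ is at least $1/(6r)$ for $r\ge R_0$. We may replace $\psi_r^2/(6r)$ by $(L\psi)^2/(6r)$, the difference being $\CO(r^{-3})|d\psi|^2$. By \eqref{hyp2},
\[
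2|L\psi\,P\psi|\le CrG|L\psi|+\frac{(L\psi)^2}{6r}+Cr^{-1}U^2,
\]
and we arrive at
\begin{equation}\label{bulk}
-\Div(WJ)\le CW\bigl(rG|L\psi|+r^{-1}U^2\bigr).
\end{equation}

\emph{Integration.} For $T>0$ and $\tau\le\tau_0$, define
\begin{gather*}
E(\tau)=\int_{\Sigma_\tau\cap\{t\le T\}}W\bigl((L\psi)^2+(Y\psi)^2\bigr)\,dr\,d\omega .
\end{gather*}
For all $\tau\in\R$, define also
\[
n(\tau)=\|r^\sigma G\|_{L^2_x(\Sigma_\tau)},\qquad e(\tau)=\|r^{\sigma-\frac32}U\|^2_{L^2_x(\Sigma_\tau)},\qquad K(\tau)=(1+|\tau|)^{-\kappa}.
\]
Integrate \eqref{bulk} over $\{\tau\le\tau_1,\ 0\le t\le T\}$, where $\tau_1\le\tau_0$. On the left, the boundary $\tau=\tau_1$ contributes at least $E(\tau_1)$, by \eqref{Jt}. The boundary $t=T$ contributes the integral of $-W\,dt(J)$. This is nonnegative by the dominant energy condition, because $L$ is future directed and causal and the boundary is space-like. There are no other boundary terms. Since $W\le r^{2\sigma}K(\tau_0-\tau)^2$, the Schwarz inequality on each slice yields
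\[
E(\tau_1)\lesssim\Bigl(\sup_{\tau\le\tau_0}E(\tau)\Bigr)^{1/2}(K*n)(\tau_0)+(K^2*e)(\tau_0).
\]
The supremum is finite by the support hypothesis, so it can be absorbed. We then take $\tau_1=\tau_0$ and let $T\to\infty$, obtaining
\begin{equation}\label{flux}
\int_{\Sigma_{\tau_0}}r^{2\sigma-2\kappa}(Y\psi)^2\,dr\,d\omega\lesssim(K*n)(\tau_0)^2+(K^2*e)(\tau_0).
\end{equation}

Because $b$ depends only on $r$, we have $\pa_r\|\psi\|_{L^2_\omega}^2=2\int\psi\,Y\psi\,d\omega$. Moreover, $\psi$ vanishes near the inner boundary of $\Sigma_{\tau_0}$. As $2\sigma-2\kappa>1$, the Schwarz inequality and \eqref{flux} show that on $\Sigma_{\tau_0}$
\[
\sup_r\|\psi\|_{L^2_\omega}\le\int\|Y\psi\|_{L^2_\omega}\,dr\lesssim(K*n)(\tau_0)+(K^2*e)(\tau_0)^{1/2}.
\]
By Young's inequality, the $L^q(d\tau_0)$ norm of the right side is at most $\|K\|_{L^q}(\|n\|_{L^1}+\|e\|_{L^1}^{1/2})$. Since $q\kappa>1$, we have $K\in L^q$, and \eqref{extest} follows.
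\end{proof}

\section{Global existence on the Kerr background}

The following is the quantitative form of Theorem \ref{meta}.

\begin{thm}\label{main}
Let $|a|\ll M$, $p>1+\sqrt2$ and $R>0$, and assume \eqref{Fp}. There is $\varepsilon_0>0$ such that, if $f$ and $g$ are supported in $\{r\le R\}$ and
\[
\|f\|_{H^3}+\|g\|_{H^2}=\varepsilon\le\varepsilon_0,
\]
then \eqref{nlw} has a solution $u$ on all of $\M$. For every $\delta>0$ and $q\in(1+\sqrt2,\infty)$, with $\alpha=\frac4q-\frac2{q-1}$, it satisfies
\begin{equation}\label{final}
\|r^{-\alpha}Z^{\le2}u\|_{L^q_\tv L^q_rL^2_\omega}+\|r^{-\frac32-\delta}\pa^{\le2}u\|_{L^2(\M)}+\|\pa\pa^{\le2}u\|_{L^\infty_\tv L^2_x}\le C\varepsilon,
\end{equation}
where $C$ depends only on $F_p$, $p$, $R$, $q$, $\delta$, $M$ and $a$.
\end{thm}

The estimate of \cite[Theorem 4.1]{LMSTW} results from inserting a cutoff to large $r$ in the first term and taking $q=p$ if $p<3$, or any $q\in(1+\sqrt2,3)$ if $p\ge3$.

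\subsection{Parameters and norms}
Since $p>1+\sqrt2=\kappa+2$, we can fix $\sigma$ with
\begin{equation}\label{sigma}
\kappa+\tfrac12<\sigma<\min\bigl(1,p-\tfrac32\bigr).
\end{equation}
We are free to increase $R$. We thus assume that the data are supported in $\{r<R\}$, that $R\ge R_0$, and that $R$ is large in terms of $M$, $a$ and $\sigma$. Let
\[
\U=\M\cap\{\tau>-h(R)\}.
\]
This set meets $\tv=0$ in $\{r<R\}$, and it is bounded in each slab $0\le\tv\le T$. It contains its own causal future, by the monotonicity of $\tau$.

We measure a function on the slice $\Sigma_\tau$ by
\[
A_k[u](\tau)=\|\pa^{\le k}u\|_{L^2_x(\Sigma_\tau\cap\{r\le R+1\})}+\|rZ^{\le k}u\|_{L^\infty_rL^2_\omega(\Sigma_\tau\cap\{r\ge R+1\})},
\]
and we set
\[
\|u\|_{X_k}=\|A_k[u]\|_{L^p(\R)\cap L^\infty(\R)},\qquad \|G\|_{N_k}=\|r^\sigma Z^{\le k}G\|_{L^1_\tau L^2_x\cap L^2_\tau L^2_x}.
\]

\subsection{The linear estimate}

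\begin{lem}\label{lin}
Let $k\in\{0,2\}$, and let $u$ solve $\Box_Ku=G$ with data $(f,g)$, where $f$, $g$ and $G$ are supported in $\U$. Then, for $\delta>0$ and $1+\sqrt2<q\le\infty$,
\begin{equation}\label{linest}
\|u\|_{LE_{k,\delta}}+\|A_k[u]\|_{L^q}\lesssim\|f\|_{H^{k+1}}+\|g\|_{H^k}+\|G\|_{N_k}.
\end{equation}
\end{lem}

\begin{proof}
Call the right side $I$. By density we may take $f$, $g$ and $G$ to be smooth. Then $u$ is smooth and supported in $\U$. Use a radial cutoff to split $G$ into a part supported in $\{r\le5M\}$, where $\tau=\tv$, and a part supported in $\{r\ge4M\}$. Lemma \ref{TT} gives $\|u\|_{LE_{k,\delta}}\lesssim I$.

\emph{The region $r\le R+1$.} The bound just obtained controls the first term of $A_k[u]$ in $L^2_\tau$. With Hardy's inequality, it also gives
\begin{equation}\label{loc}
\|\pa^{\le k+1}u\|_{L^\infty_\tv L^2_x(r\le R+1)}\lesssim\|u\|_{LE_{k,\delta}}\lesssim I.
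\end{equation}
The set $\Sigma_\tau\cap\{r\le R+1\}$ lies in a $\tv$-slab of length $h(R+1)$. By \eqref{loc} and the one-dimensional Sobolev inequality in $\tv$, the first term of $A_k[u]$ is therefore controlled in $L^\infty_\tau$ as well, and hence in $L^q_\tau$.

\emph{The region $r\ge R+1$.} Let $0\le\chi(r)\le1$ be smooth, with $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge R+1$. For $|\gamma|\le k$, the function $w_\gamma=\chi Z^\gamma u$ vanishes near $\tv=0$. Put
\[
V=\sum_{|\gamma|\le k}\bigl(|\pa w_\gamma|+r^{-1}|w_\gamma|\bigr),\qquad B=\mathbf 1_{\{R\le r\le R+1\}}|\pa^{\le k+1}u|,
\]
and note that $\|B\|_{L^2(\M)}\lesssim\|u\|_{LE_{k,\delta}}\lesssim I$. By \eqref{comm},
\begin{equation}\label{boxw}
|\Box_Kw_\gamma|\le|Z^\gamma G|+Cr^{-2}V+C_RB,
\end{equation}
with $C$ independent of $R$. Apply Lemma \ref{TT} to each $w_\gamma$ on $\M_T=\M\cap\{\tv\le T\}$, with $k=0$, $\delta=1-\sigma$ and $G_1=0$. As $V$ vanishes for $r\le R$, we get
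\[
\|r^{\sigma-\frac32}V\|_{L^2(\M_T)}\le C'R^{-\frac12}\|r^{\sigma-\frac32}V\|_{L^2(\M_T)}+C_R'I,
\]
where $C'$ depends only on $M$, $a$ and $\sigma$. For $R$ large the first term on the right is absorbed, and letting $T\to\infty$ gives $\|r^{\sigma-3/2}V\|_{L^2(\M)}\lesssim I$.

By \eqref{boxw}, Theorem \ref{ext} applies to $w_\gamma$, with $|Z^\gamma G|$ in place of $G$ and with $U$ a constant multiple of $V+B$. It yields $\|rw_\gamma\|_{L^q_\tau L^\infty_rL^2_\omega}\lesssim I$, which bounds the second term of $A_k[u]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\

\emph{The nonlinearity.} Let $u$ and $\tilde u$ be supported in $\U$ and small in $X_2$, and fix $\tau>-h(R)$. Let $\Gamma$ be either a sphere $r=\mathrm{const}$ in $\Sigma_\tau$, with the measure $d\omega$, or the shell $\Sigma_\tau\cap\{r\le R+1\}$, with the measure $dx$. The inner radius of the shell lies in $[r_e,R]$. Thus in both cases the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ hold with uniform constants, and they give
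\[
\|u\|_{L^\infty(\Gamma)}+\|Zu\|_{L^4(\Gamma)}\lesssim\|Z^{\le2}u\|_{L^2(\Gamma)}.
\]
In particular, $u$ and $\tilde u$ are uniformly small. By \eqref{Fp},
\[
|Z^{\le2}F_p(u)|\lesssim|u|^{p-1}|Z^{\le2}u|+|u|^{p-2}|Zu|^2,
\]
and $|F_p(u)-F_p(\tilde u)|\lesssim(|u|+|\tilde u|)^{p-1}|u-\tilde u|$. It follows that
\begin{align*}
\|Z^{\le2}F_p(u)\|_{L^2(\Gamma)}&\lesssim\|Z^{\le2}u\|^p_{L^2(\Gamma)},\\
\|F_p(u)-F_p(\tilde u)\|_{L^2(\Gamma)}&\lesssim\bigl(\|Z^{\le2}u\|_{L^2(\Gamma)}+\|Z^{\le2}\tilde u\|_{L^2(\Gamma)}\bigr)^{p-1}\|u-\tilde u\|_{L^2(\Gamma)}.
\end{align*}
Now $\|Z^{\le k}u\|_{L^2(\Gamma)}$ is $\lesssim A_k[u](\tau)$ on the shell, and at most $r^{-1}A_k[u](\tau)$ on a sphere of radius $r\ge R+1$. Since $\int_R^\infty r^{2\sigma-2p+2}\,dr<\infty$ by \eqref{sigma}, we conclude that
\begin{align*}
\|r^\sigma Z^{\le2}F_p(u)\|_{L^2_x(\Sigma_\tau)}&\lesssim A_2[u]^p,\\
\|r^\sigma(F_p(u)-F_p(\tilde u))\|_{L^2_x(\Sigma_\tau)}&\lesssim(A_2[u]+A_2[\tilde u])^{p-1}A_0[u-\tilde u].
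\end{align*}
H\"older's inequality in $\tau$ then gives
\begin{align}
\|F_p(u)\|_{N_2}&\lesssim\|u\|_{X_2}^p,\label{nl2}\\
\|F_p(u)-F_p(\tilde u)\|_{N_0}&\lesssim(\|u\|_{X_2}+\|\tilde u\|_{X_2})^{p-1}\|u-\tilde u\|_{X_0}.\label{nl0}
\end{align}

\emph{Boundedness.} Starting from $u_0=0$, let $u_{j+1}$ solve $\Box_Ku_{j+1}=F_p(u_j)$ with data $(f,g)$. All the iterates are supported in the causal future of the support of the data, which is a closed subset of $\U$. By \eqref{linest} with $q=p$ and $q=\infty$, and by \eqref{nl2},
\[
\|u_{j+1}\|_{X_2}+\|u_{j+1}\|_{LE_{2,1}}\le C_1\varepsilon+C_1\|u_j\|_{X_2}^p
\]
as long as $\|u_j\|_{X_2}$ is small. If $\varepsilon_0$ is small enough, induction shows that the left side never exceeds $2C_1\varepsilon$.

\emph{Convergence.} By \eqref{linest} with $k=0$ and \eqref{nl0},
\[
\|u_{j+1}-u_j\|_{X_0}+\|u_{j+1}-u_j\|_{LE_{0,1}}\le C_2\varepsilon^{p-1}\|u_j-u_{j-1}\|_{X_0}.
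\]
So for small $\varepsilon_0$ the iterates converge in $X_0\cap LE_{0,1}$ to a function $u$. On compact subsets of $\M$ they are bounded in $H^3$, and hence converge in $H^2$. Fatou's lemma along a subsequence gives $\|u\|_{X_2}\le2C_1\varepsilon$. By \eqref{nl0}, $F_p(u_j)\to F_p(u)$ in $N_0$, and therefore $u$ solves \eqref{nlw}.

\emph{The bound \eqref{final}.} Applying \eqref{linest} and \eqref{nl2} to $u$ itself, we find that
\[
\|u\|_{LE_{2,\delta}}+\|A_2[u]\|_{L^q}\lesssim\varepsilon
\]
for all $\delta>0$ and $q>1+\sqrt2$. This bounds the last two terms in \eqref{final}, and it remains to treat the first. In $\{r\le R+1\}$, the function $\|Z^{\le2}u\|_{L^2_\omega}$ is $\CO(\varepsilon)$ in $L^2_{\tv,r}$. It is also $\CO(\varepsilon)$ in $L^\infty_{\tv,r}$, by \eqref{loc} and the Sobolev inequality in $r$, and hence in $L^q_{\tv,r}$. In $\{r\ge R+1\}$, changing variables from $\tv$ to $\tau$ gives
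\[
\|r^{-\alpha}Z^{\le2}u\|^q_{L^q_\tv L^q_rL^2_\omega(r\ge R+1)}\le\|A_2[u]\|_{L^q}^q\int_{R+1}^\infty r^{2-q-\alpha q}\,dr.
\]
The integral converges, because
\[
q+\alpha q-2=1+\frac{q^2-2q-1}{q-1}>1\qquad\text{for }q>1+\sqrt2 .
\]
This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{AMW1} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for the wave equation with scattering damping}, arXiv:2610.14614.

\bibitem{AMW2} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for the wave equation with critical damping}, arXiv:2610.14610.

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.

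\bibitem{FW} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with angular regularity and their applications}, Forum Math. \textbf{23} (2011), 181--205.

\bibitem{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. \textbf{119} (1997), 1291--1319.

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and Y. Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2789--2809.

\bibitem{John} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{Lai} N.-A. Lai, \emph{Weighted $L^2$-$L^2$ estimate for wave equation and its applications}, arXiv:1807.05109.

\bibitem{LZ} N.-A. Lai and Y. Zhou, \emph{An elementary proof of Strauss conjecture}, J. Funct. Anal. \textbf{267} (2014), 1364--1381.

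\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. D. Sogge, M. Tohaneanu and C. Wang, \emph{The Strauss conjecture on Kerr black hole backgrounds}, Math. Ann. \textbf{359} (2014), 637--661; arXiv:1304.4145.

\bibitem{MR} J. Metcalfe and T. Rhoads, \emph{Long-time existence for systems of quasilinear wave equations}, La Matematica \textbf{2} (2023), 37--84.

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. \textbf{353} (2012), 1183--1237.

\bibitem{MW} J. Metcalfe and C. Wang, \emph{The Strauss conjecture on asymptotically flat space-times}, SIAM J. Math. Anal. \textbf{49} (2017), 4579--4594; arXiv:1605.02157.

\bibitem{Mo} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, Ann. PDE \textbf{2} (2016), Art. 6.

\bibitem{Strauss} W. A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. \textbf{41} (1981), 110--133.

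\bibitem{TT} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on Kerr black hole backgrounds}, Int. Math. Res. Not. IMRN \textbf{2011}, no. 2, 248--292; arXiv:0810.5766.

\end{thebibliography}

\end{document}
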